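\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ospq}{\mathfrak{osp}_q(1\vert 2)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Factorization of $q$-Bannai--Ito connection coefficients]{The $q$-Bannai--Ito algebra and the factorization of its connection coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$q$-Racah polynomials, Bannai--Ito polynomials, Bannai--Ito algebra, Askey--Wilson algebra, recoupling coefficients, triangulations, chordal graphs}
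\subjclass[2020]{33D50, 33D45, 33D80, 81R50, 05C75}

\begin{abstract}
Every triangulation of a convex $(n+1)$-gon determines an abelian subalgebra of the higher rank $q$-Bannai--Ito algebra $\mathcal{A}_n^q$, together with an eigenbasis. For one family of pairs of such bases, De Bie and De Clercq identified the connection coefficients with the Gasper--Rahman products of $(-q)$-Racah polynomials. We treat all pairs and prove that a product formula exists if and only if the union of the two triangulations is a chordal graph, or equivalently, if and only if four patterns on five tensor factors are avoided. In every other case some coefficient is not a product of smooth functions that each depend on at most four linear combinations of the representation parameters.

For $q=1$ we extend the classification to all pairs of binary coupling schemes, with the tensor factors coupled in any order. Two further patterns then appear.
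\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Abelian subalgebras of the $q$-Bannai--Ito algebra}
The higher rank $q$-Bannai--Ito algebra $\mathcal{A}_n^q$ of De Bie, De Clercq and van de Vijver \cite{DDV} is generated by the intermediate Casimir operators $\Gamma^q_I$ of $\ospq^{\otimes n}$, where $I$ runs over the intervals of $\{1,\dots,n\}$. Two generators commute when their intervals are nested or disjoint. The maximal families of such intervals correspond to the bracketings of $n$ letters, and hence to the triangulations $T$ of a convex $(n+1)$-gon. Each of them generates an abelian subalgebra $\mathcal{Y}_T$, which can be diagonalized in a tensor product $W^{(\gamma_1)}\otimes\dots\otimes W^{(\gamma_n)}$ of discrete series modules.

De Bie and De Clercq \cite[Theorem 1]{DD} computed the connection coefficients between the eigenbases of certain subalgebras $\mathcal{Y}_{1,1}$ and $\mathcal{Y}_{i,r}$ of this kind. They found the multivariate $(-q)$-Racah polynomials of Gasper and Rahman \cite{GR}, which, like those of Tratnik \cite{Tr}, are products of univariate polynomials with no summation. In their outlook they ask how this theorem extends to other abelian subalgebras. We answer this question for all subalgebras $\mathcal{Y}_T$.

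\subsection{Product formulas for recoupling coefficients}
Any two coupling schemes are connected by elementary recouplings, so any connection coefficient is a multiple sum of products of $6j$-symbols. Yutsis, Levinson and Vanagas \cite{YLV} showed that a recoupling coefficient splits into two factors when its cubic graph can be separated by cutting three edges. In particular, no summation is needed when the graph reduces through triangles.

In the $q$-deformed setting, bases attached to binary trees were studied by Rosengren \cite{Ro} and Scarabotti \cite{Sc}. The latter is the closest earlier work in arbitrary rank. It expresses the connection coefficients through univariate $q$-Racah polynomials when the two trees are joined by right transplantations of edges, and it recovers the Gasper--Rahman polynomials as a special case; see also \cite{GIV}. For the Jacobi polynomials on the simplex, Iliev and Xu \cite{IX} found that some permutations of the variables lead to Tratnik polynomials, while others lead to sums of products. The rank two case has since been studied in detail \cite{CFR,CFGR,BC,CPV}, and there the Griffiths polynomials of ($q$-)Racah type appear next to those of Tratnik type.

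These works provide formulas. A formula containing a sum does not show that the sum is necessary, since hypergeometric sums often collapse. We are not aware of an earlier result that decides, in arbitrary rank, for which pairs a product formula exists.

\subsection{A necessary and sufficient condition}
Let $G(T,T')$ be the graph formed by the sides of the polygon and the diagonals of $T$ and $T'$. When this graph is chordal, Theorem \ref{th product} writes each connection coefficient as a product of normalized $(-q)$-Racah polynomials, one for each $4$-clique. This contains \cite[Theorem 1]{DD} and yields a sum formula for all pairs. The method in this part is that of \cite{YLV,Sc}, combined with the flip arguments of Sleator, Tarjan and Thurston \cite{STT}.

Our main result, Theorem \ref{th classification}, is the converse. On its orthogonality grid, a $(-q)$-Racah polynomial of fixed degree has three continuous parameters. If $G(T,T')$ is not chordal, we prove that some connection coefficient, viewed as a function of $\gamma_1,\dots,\gamma_n$, is not a product of functions of three, or even four, linear forms. The factors may be arbitrary smooth functions, so no summation or transformation formula can produce a product of Gasper--Rahman type. The failure is always caused by one of four pairs of bracketings of five letters. Theorem \ref{th unbounded} shows moreover that, as $n$ grows, no fixed number of parameters per factor is enough.

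\subsection{Specialization to $q=1$}
For the Bannai--Ito algebra $\mathcal{A}_n$ of \cite{DGV} the tensor factors can be permuted, so every binary tree with labelled leaves gives an abelian subalgebra. Theorem \ref{th q=1} determines the pairs of such trees whose connection coefficients are products of Bannai--Ito polynomials. This extends \cite[Theorem 3]{DD} to its largest possible range. The proof uses the Kuratowski theorem for tanglegrams of Czabarka, Sz\'ekely and Wagner \cite{CSW}.

\subsection{Outline of the contents}
Section \ref{sec algebra} constructs the eigenbases and realizes them by polynomials. Section \ref{sec connection} computes the connection coefficients, first for one flip and then in general. The obstructions and the classification are in Section \ref{sec obstruction}. Section \ref{sec limit} treats $q=1$, and Section \ref{sec outlook} lists what remains open.

\section{The higher rank $q$-Bannai--Ito algebra}
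\label{sec algebra}

\subsection{The quantum algebra $\ospq$ and its unitary modules}
Fix $0<q<1$ and put $p=-q$. We write
\[
[x]_q=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad (a)_k=\prod_{s=0}^{k-1}(1-ap^s),\qquad (a,b,\dots)_k=(a)_k(b)_k\cdots.
\]
Our conventions are those of \cite{GVZ16,DD}. The algebra $\ospq$ has generators $A_\pm$, $K^{\pm1}$, $P$ and relations
\[
KA_\pm K^{-1}=q^{\pm1/2}A_\pm,\quad \{A_+,A_-\}=\frac{K^2-K^{-2}}{q^{1/2}-q^{-1/2}},\quad \{P,A_\pm\}=[P,K]=0,\quad P^2=1.
\]
The elements $K$ and $P$ are group-like, $\Delta(A_\pm)=A_\pm\otimes KP+K^{-1}\otimes A_\pm$, and the Casimir operator is
\[
\Gamma^q=\Big(-A_+A_-+\frac{q^{-1/2}K^2-q^{1/2}K^{-2}}{q-q^{-1}}\Big)P.
\]
For $\gamma>\frac12$, the unitary module $W^{(\gamma)}$ is generated by a unit vector $|0\rangle$ with $A_-|0\rangle=0$, $K|0\rangle=q^{\gamma/2}|0\rangle$ and $P|0\rangle=|0\rangle$. In it $A_-=A_+^\dagger$, while $K$ and $P$ are self-adjoint.

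It is convenient to use
\[
X=(q^{-1/2}-q^{3/2})^{1/2}A_+K,\qquad Y=X^\dagger,\qquad H=K^2P.
\]
The relations above give
\begin{equation}\label{XYH}
\begin{gathered}
HX=pXH,\qquad YH=pHY,\qquad YX-pXY=(1-p)(1-H^2),\\
\Delta(X)=X\otimes H+1\otimes X,\qquad \Delta(Y)=Y\otimes H+1\otimes Y.
\end{gathered}
\end{equation}
On tensor products these operators act through the iterated coproduct.

A nonzero vector $u$ is a \emph{lowest weight vector of weight $h$} if $Yu=0$ and $Hu=hu$. For us $h$ is always real with $0<|h|<1$. Induction on $k$ gives
\begin{equation}\label{lowest}
YX^ku=(1-p^k)(1-h^2p^{k-1})X^{k-1}u,\qquad \|X^ku\|^2=(p,h^2)_k\|u\|^2 ,
\end{equation}
and $\Gamma^q$ acts on every $X^ku$ as the scalar $(q^{-1/2}h-q^{1/2}h^{-1})/(q-q^{-1})$. We will often use that lowest weight vectors are orthogonal to the image of $X$.

\begin{lemma}\label{lem coupling}
Let $u_1,u_2$ be lowest weight vectors of weights $h_1,h_2$, and put $a=h_1^2$, $b=h_2^2$. For $m\in\N$ define
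\begin{gather*}
[u_1,u_2]_m=\sum_{k=0}^m B^m_k(a,b)\,h_2^{-k}\,X^ku_1\otimes X^{m-k}u_2,\\
B^m_k(a,b)=\frac{(p^{-m})_k}{(p)_k}\,p^k\,(ap^k)_{m-k}(bp^{m-k})_k .
\end{gather*}
This is a lowest weight vector of weight $h_1h_2p^m$. Its squared norm is $\nu_m(a,b)\|u_1\|^2\|u_2\|^2$, where
\[
\nu_m(a,b)=(p,a,b,abp^{m-1})_m\,(bp^{m-1})^{-m}.
\]
The vectors $X^s[u_1,u_2]_m$, $s,m\in\N$, form an orthogonal basis of the span of all $X^ku_1\otimes X^lu_2$.
\end{lemma}
\begin{proof}
By \eqref{XYH} and \eqref{lowest}, the vector is annihilated by $Y$ because
\[
B^m_{k+1}\,p^{m-k-1}(1-p^{k+1})(1-ap^k)+B^m_k\,(1-p^{m-k})(1-bp^{m-k-1})=0 .
\]
For unit vectors $u_1,u_2$, its squared norm is
\[
\sum_{k=0}^m (B^m_k)^2\,b^{-k}(p,a)_k(p,b)_{m-k}=(a,a,p,b)_m\sum_{k=0}^m\frac{(p^{-m},p^{1-m}/b)_k}{(p,a)_k}\,p^k .
\]
The $q$-Chu--Vandermonde formula evaluates the last sum as $(abp^{m-1})_m(bp^{m-1})^{-m}/(a)_m$. Two of the vectors $X^s[u_1,u_2]_m$ with different $s$ are orthogonal since $Y=X^\dagger$. Two with equal $s$ and different $m$ have different weights. Counting dimensions in each degree completes the proof.
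\end{proof}

\subsection{Triangulations and the spectral problem}
Let $n\geq2$ and $W=W^{(\gamma_1)}\otimes\dots\otimes W^{(\gamma_n)}$. Number the vertices of a convex polygon $0,1,\dots,n$ in cyclic order. To the chord $ij$, with $i<j$, we attach the interval $(i,j]=\{i+1,\dots,j\}$, the number $\gamma_{(i,j]}=\gamma_{i+1}+\dots+\gamma_j$, and the Casimir operator $\Gamma^q_{(i,j]}$ of the tensor factors in $(i,j]$. These operators generate $\mathcal{A}_n^q$ \cite[Corollary 1]{DD}. The side $0n$ is called the \emph{root}.

Two chords do not cross exactly when their intervals are nested or disjoint. We regard a triangulation $T$ as a set of chords, sides included, and put
\[
\mathcal{Y}_T=\langle \Gamma^q_{(i,j]}: ij\in T\rangle .
\]
In the notation of \cite{DD}, $\mathcal{Y}_{1,1}$ belongs to the fan of all chords at the vertex $0$. The subalgebra $\mathcal{Y}_{i,r}$ is obtained from it by triangulating the polygon $0,i,i+1,\dots,i+r$ as a fan at $i$.

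\begin{definition}
A \emph{labelling} of $T$ is a family $\bx=(x_{ij})_{ij\in T}$ in $\N$ such that $x_{i-1,i}=0$ for $1\le i\le n$, and such that each triangle $i<j<k$ of $T$ has nonnegative \emph{level}
\[
m_{ijk}=x_{ik}-x_{ij}-x_{jk}.
\]
Its \emph{degree} is $x_{0n}$. We put $h_{ij}=q^{\gamma_{(i,j]}}p^{x_{ij}}$ and define recursively
\[
v_{i-1,i}=|0\rangle\in W^{(\gamma_i)},\qquad v_{ik}=[v_{ij},v_{jk}]_{m_{ijk}},\qquad |T,\bx\rangle=v_{0n}/\|v_{0n}\| .
\]
\end{definition}

A labelling is determined by its levels, which are arbitrary elements of $\N$. The degree is their sum.

\begin{proposition}\label{prop basis}
The vectors $X^s|T,\bx\rangle$ form an orthogonal basis of $W$. For $ij\in T$, the operator $\Gamma^q_{(i,j]}$ acts on $X^s|T,\bx\rangle$ as
\[
(-1)^{x_{ij}}\big[x_{ij}+\gamma_{(i,j]}-\tfrac12\big]_q .
\]
Up to a phase, $|T,\bx\rangle$ is the only unit vector in $\ker Y$ with these eigenvalues.
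\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{lem coupling} by induction, which also shows that $v_{ij}$ has weight $h_{ij}$. The vector $X^s|T,\bx\rangle$ is a linear combination of tensors whose component in the factors $(i,j]$ has the form $X^tv_{ij}$. This gives the eigenvalue. Its absolute value is strictly increasing in $x_{ij}$, so the eigenvalues determine $\bx$.
\end{proof}

The \emph{connection coefficients} of the pair $(T,T')$ are the real numbers $\langle T',\by|T,\bx\rangle$. They vanish unless $\bx$ and $\by$ agree on $T\cap T'$, and in particular have the same degree. By \eqref{lowest}, they also connect the normalized vectors $X^s|T,\bx\rangle$ and $X^s|T',\by\rangle$ for every $s$.

\subsection{A polynomial model}
For $0\le i\le n$ and $i<j\le n$ put
\[
\phi_i=q^{2\gamma_{(i,n]}},\qquad \phi_{ij}=\phi_j-\phi_i,
\]
so that $\phi_n=1$. Let $\xi_1,\dots,\xi_n$ be variables with $\xi_j\xi_i=p\,\xi_i\xi_j$ for $i<j$, and write $\xi_{(i,j]}=\xi_{i+1}+\dots+\xi_j$. We identify $W$ with the polynomials in these variables through
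\[
\xi^{\bk}=\xi_1^{k_1}\cdots\xi_n^{k_n}=\bigotimes_{i=1}^n\phi_i^{k_i/2}X^{k_i}|0\rangle .
\]
The monomials are orthogonal, with
\begin{equation}\label{monomial norm}
\|\xi^{\bk}\|^2=\prod_{i=1}^n(p,q^{2\gamma_i})_{k_i}\,\phi_i^{k_i}.
\end{equation}
On polynomials of degree $N$ we also use the form $\langle f,g\rangle_0=(1-p)^{-N}\langle f,g\rangle$. For this form a squarefree monomial $\prod_{i\in S}\xi_i$ has squared norm $\prod_{i\in S}\phi_{i-1,i}$.

\begin{lemma}\label{lem model}
The operator $X$ acts on $W$ as right multiplication by $\xi_{(0,n]}$. Define $f_{i-1,i}=1$ and, for each triangle $i<j<k$ of $T$ with level $m$,
\[
f_{ik}=f_{ij}f_{jk}Q_{ijk},\qquad Q_{ijk}=\phi_j^m\sum_{s=0}^mB^m_s(h_{ij}^2,h_{jk}^2)\,h_{jk}^{-2s}\,\xi_{(i,j]}^s\,\xi_{(j,k]}^{m-s}.
\]
Then $f_{T,\bx}:=f_{0n}$ equals $q^{\ell(\gamma)}v_{0n}$ for a linear form $\ell$.
\end{lemma}
\begin{proof}
By \eqref{XYH}, the operator $X$ of the factors $(i,j]$ acts on polynomials in $\xi_{i+1},\dots,\xi_j$ as right multiplication by $\phi_j^{-1/2}\xi_{(i,j]}$. We have $\xi_{(i,j]}f_{jk}=p^{-x_{jk}}f_{jk}\xi_{(i,j]}$ and $h_{jk}=(\phi_j/\phi_k)^{1/2}p^{x_{jk}}$. Therefore
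\[
h_{jk}^{-s}X^sf_{ij}\otimes X^{m-s}f_{jk}=\phi_k^{-m/2}h_{jk}^{-2s}f_{ij}f_{jk}\,\xi_{(i,j]}^s\xi_{(j,k]}^{m-s},
\]
and the claim follows by induction.
\end{proof}

For level $0$ we have $Q_{ijk}=1$, and for level $1$,
\begin{equation}\label{Q1}
Q_{ijk}=(\phi_j-p^{2x_{ij}}\phi_i)\,\xi_{(j,k]}-(p^{-2x_{jk}}\phi_k-\phi_j)\,\xi_{(i,j]} .
\end{equation}
When $x_{ij}=x_{jk}=0$, this reduces to
\[
\theta_{ijk}=\phi_{ij}\,\xi_{(j,k]}-\phi_{jk}\,\xi_{(i,j]} .
\]

\section{Connection coefficients}
\label{sec connection}

\subsection{Univariate $(-q)$-Racah polynomials}
Let $u_1,u_2,u_3$ be unit lowest weight vectors of weights $h_1,h_2,h_3$, and let $a,b,c$ be the squares of these weights. For $0\le x,y\le M$ put
\[
L_x=[[u_1,u_2]_x,u_3]_{M-x},\qquad R_y=[u_1,[u_2,u_3]_y]_{M-y}.
\]
By Lemma \ref{lem coupling}, the $L_x$ and the $R_y$ are two orthogonal bases of the same space. Let
\[
\Phi_{x,y}={}_4\phi_3\left(\left.\begin{array}{c}p^{-x},\,abp^{x-1},\,p^{-y},\,bcp^{y-1}\\ b,\ abcp^{M-1},\ p^{-M}\end{array}\right|p,p\right).
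\]
Up to a factor independent of $x$, this is the $(-q)$-Racah polynomial denoted $r_y(x;b/p,c/p,abp^{M-1},M\,|\,p)$ in \cite{GR,DD}.

\begin{proposition}\label{prop rank one}
The orthogonal matrix $U^M_{x,y}(h_1,h_2,h_3)=\langle L_x,R_y\rangle/(\|L_x\|\,\|R_y\|)$ is given by
\[
U^M_{x,y}=\frac{(p,abcp^{M-1})_M\,(a)_{M-y}(b)_x(b)_y(c)_{M-x}\,(h_3p^{M-x}/b)^x}{(cp^{M-1})^M\sqrt{\nu_x(a,b)\,\nu_{M-x}(abp^{2x},c)\,\nu_y(b,c)\,\nu_{M-y}(a,bcp^{2y})}}\ \Phi_{x,y}.
\]
\end{proposition}
\begin{proof}
We use the known rank one result \cite{GVZ16}, which is the case $n=3$ of \cite[Theorem 1]{DD}: for $h_i=q^{\gamma_i}$ with $\gamma_i>\frac12$, the overlap is $\Phi_{x,y}$ times a function of $x$ and a function of $y$. As $\Phi_{x,0}=\Phi_{0,y}=1$, it follows that
\begin{equation}\label{cross ratio}
\langle L_x,R_y\rangle\langle L_0,R_0\rangle=\langle L_x,R_0\rangle\langle L_0,R_y\rangle\,\Phi_{x,y}.
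\end{equation}
Both sides are rational in $h_1,h_2,h_3$, so \eqref{cross ratio} holds for all weights.

It remains to find the boundary values. By Lemma \ref{lem coupling}, modulo the image of $X$ we have
\[
L_0\equiv\kappa\,u_1\otimes u_2\otimes X^Mu_3,\qquad R_0\equiv\kappa'\,X^Mu_1\otimes u_2\otimes u_3
\]
for some constants $\kappa,\kappa'$. Note that $B^m_0(a,b)=(a)_m$ and $B^m_m(a,b)=(-1)^mp^{-\binom m2}(b)_m$. Pairing the two congruences with $L_0$ and $R_0$ respectively gives
\[
\kappa=(abcp^{M-1})_M(cp^{M-1})^{-M},\qquad \kappa'=(abcp^{M-1})_M(-h_2h_3)^{-M}p^{-\binom M2}.
\]
The coefficient of $u_1\otimes u_2\otimes X^Mu_3$ in $R_y$ is $(a)_{M-y}(b)_y$. The coefficient of $X^Mu_1\otimes u_2\otimes u_3$ in $L_x$ is
\[
(-1)^Mp^{x(M-x)-\binom M2}(b)_x(c)_{M-x}h_2^{M-2x}h_3^{x-M}.
\]
Hence
\begin{align*}
\langle L_0,R_y\rangle&=\kappa\,(p,c)_M(a)_{M-y}(b)_y,\\
\langle L_x,R_0\rangle&=\kappa\,(p,a)_M(b)_x(c)_{M-x}(h_3p^{M-x}/b)^x .
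\end{align*}
Insert these in \eqref{cross ratio} and divide by the norms from Lemma \ref{lem coupling}.
\end{proof}

We set $U^M_{x,y}=0$ unless $0\le x,y\le M$. Given four vertices $i<j<k<l$ and labels on the six chords between them, we write
\[
U_{ijkl}=U^M_{x,y}(h_{ij},h_{jk},h_{kl}),
\]
where
\[
x=x_{ik}-x_{ij}-x_{jk},\qquad y=x_{jl}-x_{jk}-x_{kl},\qquad M=x_{il}-x_{ij}-x_{jk}-x_{kl}.
\]
A \emph{flip} in the quadrilateral $ijkl$ exchanges the diagonals $ik$ and $jl$.

\begin{lemma}\label{lem flip}
If $T$ and $T'$ differ by a flip in $ijkl$, and $\bx,\by$ agree on $T\cap T'$, then $\langle T',\by|T,\bx\rangle=U_{ijkl}$.
\end{lemma}
\begin{proof}
Take $u_1,u_2,u_3$ proportional to $v_{ij},v_{jk},v_{kl}$. Then $v_{il}$ is a positive multiple of $L_x$ for one triangulation and of $R_y$ for the other. The remaining couplings are the same for both. They are linear on the lowest weight vectors of weight $h_{il}$, and they multiply all norms by one constant. So the expansion of $L_x$ in the $R_y$ carries over.
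\end{proof}

\subsection{Chordal pairs}
Let $G(T,T')$ be the simple graph with vertices $0,\dots,n$ and edge set $T\cup T'$. It is planar, as one sees by drawing the diagonals of $T'$ outside the polygon.

A graph is \emph{chordal} if it has no induced cycle of length at least four. A vertex is \emph{simplicial} if its neighbours form a clique. In a planar graph such a vertex has degree at most three. We use Dirac's theorem \cite{Di}: a chordal graph is complete or has two nonadjacent simplicial vertices.

\begin{lemma}\label{lem chordal}
The graph $G=G(T,T')$ is chordal if and only if each of its nonempty subgraphs has a vertex of degree at most three. In that case $T$ can be turned into $T'$ by $|T\setminus T'|$ flips, whose quadrilaterals are precisely the $4$-cliques of $G$.
\end{lemma}
\begin{proof}
If $G$ is chordal, apply Dirac's theorem to its induced subgraphs. Now assume the degree condition. We prove the other statements by induction on $n+|T\setminus T'|$, the case $n=2$ being trivial.

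Suppose $T$ and $T'$ share a diagonal. Cutting along it gives two pairs of triangulations of smaller polygons. Every clique and every induced cycle of $G$ lies in one of the two corresponding graphs. So $G$ is chordal, and we concatenate the two flip sequences.

Suppose there is no common diagonal. Take a vertex $v$ of degree at most three, and let $v',v''$ be its neighbours on the polygon. Some diagonal $vt$ ends at $v$, since otherwise $v'v''$ would be a common diagonal. It is the only one, and by symmetry we may assume that it lies in $T\setminus T'$. Then $v'v''\in T'$ and $v't,v''t\in T$. Thus $v$ is simplicial, and $\{v,v',v'',t\}$ is the only $4$-clique containing it. Flipping $vt$ to $v'v''$ gives a triangulation $T_1$ for which $G(T_1,T')$ is $G$ minus the edge $vt$. The induction hypothesis applies to $(T_1,T')$ and gives the remaining flips. It also shows that $G-v$ is chordal, and hence so is $G$.
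\end{proof}

\subsection{Products and sums of $(-q)$-Racah polynomials}

\begin{theorem}\label{th product}
Suppose that $G(T,T')$ is chordal, and let $\bx,\by$ be labellings of $T,T'$ that agree on $T\cap T'$. Then
\begin{equation}\label{product formula}
\langle T',\by|T,\bx\rangle=\prod_{ijkl}U_{ijkl},
\end{equation}
where the product runs over the $|T\setminus T'|$ $4$-cliques of $G(T,T')$, and the edges carry the labels given by $\bx$ and $\by$.
\end{theorem}
\begin{proof}
Take the flip sequence of Lemma \ref{lem chordal} and expand in the basis of each intermediate triangulation. Since there are only $|T\setminus T'|$ flips, each removes a chord of $T\setminus T'$ and inserts a chord of $T'\setminus T$. A chord keeps its label for as long as it is present, so all intermediate labels are fixed by $\bx$ and $\by$. At most one term survives, and by Lemma \ref{lem flip} it equals the right-hand side. If the forced labels give some triangle a negative level, there is no term, and the factor of the flip creating that triangle is zero.
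\end{proof}

For $\mathcal{Y}_{1,1}$ and $\mathcal{Y}_{i,r}$ the $4$-cliques are $\{0,i,i+k,i+k+1\}$ with $1\le k<r$. In that case \eqref{product formula} is the Gasper--Rahman product of \cite[Theorem 1]{DD}. Passing through a fan, as in \cite{STT}, gives a formula for every pair.

\begin{corollary}\label{cor general}
Let $T,T'$ be arbitrary, let $v$ be a vertex, and let $T_v$ be the fan of all chords at $v$. Then
\[
\langle T',\by|T,\bx\rangle=\sum_{\mathbf{z}}\langle T',\by|T_v,\mathbf{z}\rangle\langle T_v,\mathbf{z}|T,\bx\rangle ,
\]
and both factors are given by \eqref{product formula}. Only $n-\deg v$ labels are summed over, where $\deg v$ is the degree of $v$ in $G(T,T')$.
\end{corollary}
\begin{proof}
The graph $G(T,T_v)-v$ is outerplanar, so each of its nonempty subgraphs has a vertex of degree at most two. By Lemma \ref{lem chordal}, $G(T,T_v)$ is chordal, and likewise $G(T',T_v)$. The label of a chord of $T_v$ is fixed if that chord lies in $T\cup T'$.
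\end{proof}

\section{Obstructions to factorization}
\label{sec obstruction}

\subsection{Separable functions}
From now on we fix the labellings and regard a connection coefficient as a function of $\gamma=(\gamma_1,\dots,\gamma_n)\in(\frac12,\infty)^n$.

\begin{definition}
A function of $\gamma$ is \emph{$k$-separable} if, on some nonempty open set, it is a finite product of smooth functions, each depending on $\gamma$ only through at most $k$ linear forms.
\end{definition}

Each $U_{ijkl}$ depends on three linear forms. More generally, consider any product of $(-q)$-Racah polynomials $r_y(x;A,B,C,M\,|\,p)$ with $x,y,M\in\N$ and of powers of Pochhammer symbols and monomials, in which all parameters have the form $\pm q^{\ell(\gamma)}$ with $\ell$ affine. Such a product is $3$-separable. The definition does not require the factorizations for different labellings to be related.

Let $\cO$ be the ring of real Laurent polynomials in $q^{2\gamma_1},\dots,q^{2\gamma_n}$, or equivalently in $\phi_0,\dots,\phi_{n-1}$. It is a unique factorization domain of analytic functions, and it is stable under the directional derivatives $\partial_\eta$, $\eta\in\R^n$. For $0\neq\sP\in\cO$ put
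\[
V(\sP)=\{\eta\in\R^n:\partial_\eta\sP\in\R\sP\},\qquad \operatorname{rk}\sP=n-\dim V(\sP).
\]
The rank $\operatorname{rk}\sP$ is the dimension of the Newton polytope of $\sP$. The polytope of $\partial_\eta\sP$ is contained in that of $\sP$, so
\begin{equation}\label{divides}
\sP\text{ divides }\partial_\eta\sP\quad\Longleftrightarrow\quad\eta\in V(\sP).
\end{equation}
For labellings of equal degree, we define the \emph{connection polynomial}
\[
\sC=\langle f_{T',\by},f_{T,\bx}\rangle_0 .
\]
It lies in $\cO$ by \eqref{monomial norm} and Lemma \ref{lem model}.

\begin{lemma}\label{lem separable}
Let $k\ge2$. If $\sC\neq0$ has an irreducible factor $\sP$ with $\operatorname{rk}\sP>k$, then $\langle T',\by|T,\bx\rangle$ is not $k$-separable.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem coupling} and \ref{lem model}, the connection coefficient differs from $\sC$ by a product of positive smooth functions of at most two linear forms each. So suppose that $\sC=F_1\cdots F_S$ on an open set, where $F_s$ is constant along a subspace $V_s$ of codimension at most $k$. Shrinking the set, we may assume that $\sC$ does not vanish on it. Since $\operatorname{rk}\sP>k$, we can choose $\eta_s\in V_s\setminus V(\sP)$. Then
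\[
\partial_{\eta_1}\cdots\partial_{\eta_S}\log|\sC|=0 .
\]
The left-hand side lies in the fraction field of $\cO$. If $e\ge1$ is the multiplicity of $\sP$ in $\sC$, it equals
\[
e\,(-1)^{S-1}(S-1)!\ \frac{(\partial_{\eta_1}\sP)\cdots(\partial_{\eta_S}\sP)}{\sP^S}
\]
plus terms with a pole of lower order along $\sP$. By \eqref{divides} the numerator is not divisible by $\sP$, which is a contradiction.
\end{proof}

To \emph{delete} the factor $i$, where $1\le i\le n$ and $n\geq3$, is to erase the letter $i$ from a bracketing. In the polygon, the side joining $i-1$ and $i$ is contracted and the triangle on that side collapses. The root is never contracted. A \emph{restriction} of $(T,T')$ is a pair obtained by deleting the same set of factors from both.

\begin{lemma}\label{lem deletion}
Suppose that a restriction of $(T,T')$ has a nonzero connection polynomial, for labellings of degree $N$, with an irreducible factor of rank at least $r$. Then so does $(T,T')$.
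\end{lemma}
\begin{proof}
It suffices to treat the deletion of one factor $i$. Let $\sC'$ be the given polynomial and $\sP'$ the given factor. Lift the two labellings to $T$ and $T'$ by giving level zero to the collapsed triangles, and let $\sC$ be the resulting connection polynomial.

At $\gamma_i=0$, the norm \eqref{monomial norm} vanishes for every monomial containing $\xi_i$. We may therefore put $\xi_i=0$ in both vectors. As $\phi_{i-1}=\phi_i$, each remaining factor $Q$ in Lemma \ref{lem model} becomes the corresponding factor for the restriction, and the remaining monomial norms match as well. Hence $\sC|_{\gamma_i=0}=\sC'$.

It follows that $\sP'$ divides $\sP|_{\gamma_i=0}\neq0$ for some irreducible factor $\sP$ of $\sC$. If $\eta\in V(\sP)$ and $\eta_i=0$, then the logarithmic derivative of $\sP|_{\gamma_i=0}$ in the direction $\eta$ is constant. It has no pole along $\sP'$, so $\eta\in V(\sP')$ by \eqref{divides}. Thus $\dim V(\sP')\ge\dim V(\sP)-1$, that is, $\operatorname{rk}\sP'\le\operatorname{rk}\sP$.
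\end{proof}

\subsection{The exceptional pairs}
\begin{definition}
A pair of triangulations of the hexagon is \emph{exceptional} if it is one of the following, in either order. We list both the diagonals and the bracketings.
\[
\begin{array}{c|cc|cc}
 & T & T' & T & T'\\ \hline
E_1 & 02,\,04,\,24 & 13,\,15,\,35 & ((12)(34))5 & 1((23)(45))\\
E_2 & 14,\,15,\,24 & 02,\,03,\,35 & 1((2(34))5) & ((12)3)(45)\\
E_3 & 15,\,24,\,25 & 03,\,04,\,13 & 1(2((34)5)) & ((1(23))4)5\\
E_4 & 04,\,13,\,14 & 02,\,25,\,35 & (1((23)4))5 & (12)(3(45))
\end{array}
\]
\end{definition}

In each case $G(T,T')$ is the graph of the octahedron.

\begin{proposition}\label{prop patterns}
If $G(T,T')$ is not chordal, then some restriction of $(T,T')$ is exceptional.
\end{proposition}
\begin{proof}
Deleting a factor contracts a side other than the root in $G=G(T,T')$. By induction on $n$ we may assume that every such contraction gives a chordal graph. We show that $(T,T')$ itself is then exceptional.

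\smallskip\noindent\textbf{Step 1:} \emph{every vertex of $G$ has degree at least four.}
By Lemma \ref{lem chordal}, $G$ has a subgraph of minimum degree at least four. If this subgraph missed a vertex, it would survive the contraction of a non-root side at that vertex. This contradicts Lemma \ref{lem chordal} for the contracted graph.

\smallskip\noindent\textbf{Step 2:} \emph{for each non-root side $uv$, every vertex is adjacent to $u$ or to $v$.}
Contract $uv$ to a vertex $w$, obtaining a chordal graph $\bar G$. Suppose some vertex is neither equal nor adjacent to $w$, and let $C$ be a connected component of the set of such vertices. Let $S$ be the set of vertices outside $C$ with a neighbour in $C$. All of them are adjacent to $w$. Two nonadjacent vertices of $S$, together with $w$ and a shortest path between them through $C$, would form an induced cycle of length at least four. So $S$ is a clique.

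By Dirac's theorem, the subgraph induced on $C\cup S$ has a simplicial vertex in $C$. This vertex has degree at most three in $\bar G$. It is not adjacent to $w$, so it has the same degree in $G$, contradicting Step 1.

\smallskip\noindent\textbf{Step 3:} \emph{there is no common diagonal.}
If $ik\in T\cap T'$ is a diagonal, the vertices strictly between $i$ and $k$ have all their neighbours in $\{i,\dots,k\}$. Step 1 forces $k-i\ge4$. The side joining $i+1$ and $i+2$ then violates Step 2.

\smallskip\noindent\textbf{Step 4:} \emph{counting.}
By Step 3, $G$ has $3n-3$ edges. Also, the triangles of $T$ and $T'$ on a side $uv$ are different, so $u$ and $v$ have at least two common neighbours. Step 2 now gives $\deg u+\deg v\ge n+3$ for each of the $n$ non-root sides. Summing over them,
\[
n(n+3)\le 4(3n-3)-\deg 0-\deg n\le 12n-20 .
\]
Thus $(n-4)(n-5)\le0$. Step 1 gives $4(n+1)\le 6n-6$, so $n=5$ and all degrees equal four.

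Exactly two diagonals therefore end at each vertex, which excludes the six fans. A triangulation is determined by the number of its diagonals at each vertex, so $T$ determines $T'$. The eight triangulations of the hexagon that are not fans are those in the table, and each is listed with its partner.
\end{proof}

The connection polynomials that we need all contain a factor of one shape. Let $n\ge5$ be odd, let $d\in\N$, and let $\pi=(\pi_0,\dots,\pi_n)$ be an ordering of the vertices with $\pi_0=0$ and $\pi_n=n$. Let $e_k$ be the chord joining $\pi_{k-1}$ and $\pi_k$, and put
\[
\Pi_{\pi,d}=p^d\prod_{k\text{ odd}}\phi_{e_k}-D\prod_{k\text{ even}}\phi_{e_k},\qquad D=\phi_n-p^{2d}\phi_0 ,
\]
where $1\le k\le n$.

\begin{lemma}\label{lem cycle}
The element $\Pi_{\pi,d}$ of $\cO$ is irreducible and has rank $n$.
\end{lemma}
\begin{proof}
Treat $z_k=\phi_{\pi_k}$, $0\le k\le n$, as independent variables, so that $\Pi=\Pi_{\pi,d}$ is homogeneous. Write
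\[
\Pi=(z_1-z_0)\mathsf{M}+(z_1-z_2)\mathsf{M}',
\]
where $\mathsf{M}$ and $\mathsf{M}'$ are coprime products of linear forms not involving $z_1$. Then $\Pi$ has degree one in $z_1$. A prime dividing both $\mathsf{M}+\mathsf{M}'$ and $z_0\mathsf{M}+z_2\mathsf{M}'$ divides $(z_0-z_2)\mathsf{M}$ and $(z_0-z_2)\mathsf{M}'$, so it is $z_0-z_2$. But at $z_0=z_2$, the form $z_4-z_3$ divides $\mathsf{M}'$ and does not divide $\mathsf{M}$, so $\mathsf{M}+\mathsf{M}'$ does not vanish there. Hence $\Pi$ is irreducible. It remains so after setting $z_n=1$ and inverting the other variables.

The two products in $\Pi$ have only the monomials $z_0z_2\cdots z_{n-1}$ and $z_1z_3\cdots z_n$ in common. Each product has at least three factors. So for $1\le k\le n$, the product containing $z_k-z_{k-1}$ has two other monomials with ratio $z_k/z_{k-1}$, and these do not cancel. The Newton polytope therefore has dimension $n$.
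\end{proof}

Next we compute connection polynomials for labellings in which the root triangle $0jn$ has level one. Put $f=f_{0j}f_{jn}$, which is a lowest weight vector, and let $d$ be its degree. By \eqref{Q1},
\begin{align}
f_{T,\bx}&=\phi_{0j}\,Xf-p^{-d}D\,\xi_{(0,j]}f&&\text{if }x_{0j}=0,\label{left}\\
f_{T,\bx}&=D\,f\xi_{(j,n]}-\phi_{jn}\,Xf&&\text{if }x_{jn}=0.\label{right}
\end{align}

\begin{lemma}\label{lem two terms}
Let $\bx,\by$ have degree $d+1$ and level one on the root triangles. Let $f$ and $g$ be the corresponding lowest weight vectors of degree $d$ for $T$ and $T'$, and let $0jn$ be the root triangle of $T'$.
\begin{enumerate}[(a)]
\item If the root triangle of $T$ is $01n$ and $y_{jn}=0$, then
\[
\sC=p^{-d}D\Big(p^d\phi_{01}\phi_{jn}\langle f,g\rangle_0-D\langle\xi_1f,g\,\xi_{(j,n]}\rangle_0\Big).
\]
\item If the root triangle of $T$ is $\{0,n-1,n\}$ and $y_{0j}=0$, then
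\[
\sC=p^{-d}D\Big(p^d\phi_{0j}\phi_{n-1,n}\langle f,g\rangle_0-D\langle f\xi_n,\xi_{(0,j]}\,g\rangle_0\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $f_{T',\by}$ is orthogonal to $Xf$. In case (a), \eqref{left} thus gives $\sC=-p^{-d}D\langle\xi_1f,f_{T',\by}\rangle_0$. Since $Yf=0$ and $f$ does not involve $\xi_1$, the coproduct in \eqref{XYH} gives $Y(\xi_1f)=(1-p)p^d\phi_{01}f$. Hence $\langle\xi_1f,Xg\rangle_0=p^d\phi_{01}\langle f,g\rangle_0$, and we conclude by applying \eqref{right} to $T'$.

In case (b), \eqref{right} gives $\sC=D\langle f\xi_n,f_{T',\by}\rangle_0$. Here $Y(f\xi_n)=(1-p)\phi_{n-1,n}f$, and we apply \eqref{left} to $T'$.
\end{proof}

\begin{proposition}\label{prop exceptional}
Each exceptional pair has labellings of degree at most two whose connection polynomial is nonzero and divisible by some $\Pi_{\pi,d}$.
\end{proposition}
\begin{proof}
We name the triangles of level one. All other triangles have level zero.

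\smallskip\noindent\textbf{Case $E_1$.} Take $024$ in $T$ and $135$ in $T'$. Then
\begin{align*}
\sC=\langle\theta_{024},\theta_{135}\rangle_0&=\phi_{24}\phi_{35}\phi_{12}-\phi_{02}\phi_{35}\phi_{23}+\phi_{02}\phi_{13}\phi_{34}\\
&=\phi_{12}\phi_{34}\phi_{05}-\phi_{01}\phi_{23}\phi_{45}=-\Pi_{(0,1,2,3,4,5),0}.
\end{align*}

\noindent\textbf{Case $E_2$.} Take $015$, $124$ in $T$ and $035$, $012$ in $T'$. Lemma \ref{lem two terms}(a) applies with $f=\theta_{124}$, $g=\theta_{012}$ and $j=3$. The only monomial common to $f$ and $g$ is $\xi_2$, and the only one common to $\xi_1f$ and $g\,\xi_{(3,5]}$ is $\xi_1\xi_4$. So
\[
\langle f,g\rangle_0=-\phi_{01}\phi_{12}\phi_{24},\qquad \langle\xi_1f,g\,\xi_{(3,5]}\rangle_0=-\phi_{01}\phi_{12}^2\phi_{34},
\]
and
\[
\sC=-p^{-1}D\,\phi_{01}\phi_{12}\,\big(p\,\phi_{01}\phi_{24}\phi_{35}-D\phi_{12}\phi_{34}\big).
\]
The last factor is $\Pi_{(0,1,2,4,3,5),1}$.

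\smallskip\noindent\textbf{Case $E_3$.} Take $015$, $245$ in $T$ and $045$, $013$ in $T'$. Lemma \ref{lem two terms}(a) applies with $f=\theta_{245}$, $g=\theta_{013}$ and $j=4$. The common monomials are $\xi_3$ and $\xi_1\xi_5$. So
\[
\langle f,g\rangle_0=-\phi_{01}\phi_{23}\phi_{45},\qquad \langle\xi_1f,g\,\xi_5\rangle_0=-\phi_{01}\phi_{13}\phi_{24}\phi_{45},
\]
and
\[
\sC=-p^{-1}D\,\phi_{01}\phi_{45}\,\big(p\,\phi_{01}\phi_{23}\phi_{45}-D\phi_{13}\phi_{24}\big).
\]
The last factor is $\Pi_{(0,1,3,2,4,5),1}$.

\smallskip\noindent\textbf{Case $E_4$.} Take $045$, $134$ in $T$ and $025$, $345$ in $T'$. Lemma \ref{lem two terms}(b) applies with $f=\theta_{134}$, $g=\theta_{345}$ and $j=2$. The common monomials are $\xi_4$ and $\xi_2\xi_5$. So
\[
\langle f,g\rangle_0=-\phi_{13}\phi_{34}\phi_{45},\qquad \langle f\xi_5,\xi_{(0,2]}\,g\rangle_0=-\phi_{12}\phi_{34}^2\phi_{45},
\]
and
\[
\sC=-p^{-1}D\,\phi_{34}\phi_{45}\,\big(p\,\phi_{02}\phi_{13}\phi_{45}-D\phi_{12}\phi_{34}\big).
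\]
The last factor is $\Pi_{(0,2,1,3,4,5),1}$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th classification}
Let $0<q<1$ and $n\ge2$. For triangulations $T,T'$ of the $(n+1)$-gon, the following are equivalent.
\begin{enumerate}[(i)]
\item The graph $G(T,T')$ is chordal.
\item $T$ can be turned into $T'$ by $|T\setminus T'|$ flips.
\item All connection coefficients between the eigenbases of $\mathcal{Y}_T$ and $\mathcal{Y}_{T'}$ are $3$-separable.
\item All connection coefficients of degree at most two are $4$-separable.
\item No restriction of $(T,T')$ to five tensor factors is exceptional.
\end{enumerate}
When these conditions hold, the nonzero connection coefficients are the products \eqref{product formula} of $(-q)$-Racah polynomials.
\end{theorem}
\begin{proof}
Lemma \ref{lem chordal} shows that (i) implies (ii). The proof of Theorem \ref{th product} applies to any sequence of $|T\setminus T'|$ flips, and writes each nonzero coefficient as a product of factors $U_{ijkl}$. So (ii) implies (iii), which trivially implies (iv).

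Suppose that (v) fails. By Proposition \ref{prop exceptional} and Lemma \ref{lem cycle}, a restriction of $(T,T')$ has a nonzero connection polynomial, for labellings of degree at most two, with an irreducible factor of rank five. By Lemma \ref{lem deletion}, the pair $(T,T')$ has one with an irreducible factor of rank at least five. Lemma \ref{lem separable} then shows that (iv) fails.

Finally, (v) implies (i) by Proposition \ref{prop patterns}.
\end{proof}

\begin{remark}
For $n\le4$ every pair has a product formula. For $n=5$ exactly $8$ of the $196$ ordered pairs have none. The number four in (iv) cannot be raised, since every smooth function of five variables is $5$-separable.
\end{remark}

\begin{remark}
Apart from the formula for the Casimir eigenvalue, we have used only \eqref{XYH}, the inequalities $0<|p|<1$, and \eqref{cross ratio}, which is also rational in $p$. For $0<p<1$, the relations \eqref{XYH} describe the positive discrete series of $U_{\sqrt p}(\mathfrak{su}(1,1))$. Theorems \ref{th product} and \ref{th classification} therefore hold for the higher rank Askey--Wilson algebra as well.
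\end{remark}

One could hope to cover all pairs by allowing factors from a fixed finite list of multivariate special functions. The next theorem rules this out.

\begin{theorem}\label{th unbounded}
Let $r\ge1$ and $n=6r-1$. There is a pair of triangulations of the $(n+1)$-gon with a connection coefficient of degree $r+1$ that is not $(n-1)$-separable.
\end{theorem}
\begin{proof}
Consider the triangles
\[
t_1=(0,1,3),\qquad t_k=(3k-4,3k-2,3k)\ \ (1<k<2r),\qquad t_{2r}=(n-3,n-1,n).
\]
Writing their vertices one after the other gives an ordering $\pi$ of $0,\dots,n$. Choose $T$ to contain $(0,1,n)$ and all $t_k$ with $k$ even. Choose $T'$ to contain $(0,n-1,n)$ and all $t_k$ with $k$ odd. Give these triangles level one and all others level zero. Lemma \ref{lem two terms}(a) applies with $d=r$, $j=n-1$ and
\[
f=\theta_{t_2}\theta_{t_4}\cdots\theta_{t_{2r}},\qquad g=\theta_{t_1}\theta_{t_3}\cdots\theta_{t_{2r-1}}.
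\]

The linear forms $\theta_{t_k}$ and $\theta_{t_{k+1}}$ share only the variable $\xi_{3k}$, and nonconsecutive forms share no variable. Thus all monomials of $f$, $g$, $\xi_1f$ and $g\xi_n$ are squarefree and already ordered. The variable $\xi_{3k}$ has coefficient $\phi_{e_{3k-2}}$ in $\theta_{t_k}$, coefficient $-\phi_{e_{3k+2}}$ in $\theta_{t_{k+1}}$, and squared norm $\phi_{e_{3k}}$.

A monomial common to $f$ and $g$ must match $t_1$ with $t_2$, $t_3$ with $t_4$, and so on. It is therefore $\prod_{k\text{ odd}}\xi_{3k}$, and
\[
\langle f,g\rangle_0=(-1)^r\prod_{k\text{ odd}}\phi_{e_k}.
\]
In a monomial common to $\xi_1f$ and $g\xi_n$, the form $\theta_{t_1}$ contributes $-\phi_{e_2}\xi_1$ and $\theta_{t_{2r}}$ contributes $\phi_{e_{n-1}}\xi_n$. The other forms are matched as $t_2$ with $t_3$, $t_4$ with $t_5$, and so on. Hence
\[
\langle\xi_1f,g\xi_n\rangle_0=(-1)^r\phi_{01}\phi_{n-1,n}\prod_{k\text{ even}}\phi_{e_k}.
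\]
It follows that $\sC=(-p)^{-r}D\,\phi_{01}\phi_{n-1,n}\,\Pi_{\pi,r}$. Now apply Lemmas \ref{lem cycle} and \ref{lem separable}.
\end{proof}

\section{The limit $q\to1$}
\label{sec limit}

\subsection{Coupling schemes for the Bannai--Ito algebra}
At $q=1$ the variables satisfy $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$. We rescale the inner product by $(1-q^2)^{-N}$ in degree $N$. Then \eqref{monomial norm} tends to
\[
\|\xi^{\bk}\|^2=\prod_{i=1}^n\prod_{t=1}^{k_i}\sigma_t(\gamma_i),\qquad
\sigma_t(\gamma)=\begin{cases}t&\text{for $t$ even},\\ t+2\gamma-1&\text{for $t$ odd}.\end{cases}
\]
For $A\subseteq\{1,\dots,n\}$, put $\gamma_A=\sum_{i\in A}\gamma_i$ and $\xi_A=\sum_{i\in A}\xi_i$. Let $X_A$ be right multiplication by $\xi_A$, and let $\mathcal{E}_A$ be the operator giving the total degree in the variables $\xi_i$, $i\in A$. The scalar realization of the Bannai--Ito algebra $\mathcal{A}_n$ \cite{DGV} is generated by
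\[
\Gamma_A=\big(\mathcal{E}_A+\gamma_A-\tfrac12-X_AX_A^\dagger\big)(-1)^{\mathcal{E}_A}.
\]
When $A$ is an interval, this is the limit of $\Gamma^q_A$. A simultaneous permutation of the variables and the parameters is an isometry, and it permutes the $\Gamma_A$ accordingly.

A \emph{coupling scheme} $T$ is a maximal family of nonempty subsets of $\{1,\dots,n\}$ that are pairwise nested or disjoint. Equivalently, it is a rooted binary tree with labelled leaves. Each $A\in T$ with $|A|>1$ splits into two members $A'$ and $A''$. Labellings are defined as before, with levels $m_A=x_A-x_{A'}-x_{A''}\geq0$. The restriction of $T$ to a subset consists of the nonempty intersections of its members with that subset.

Choose at each node which part is $A'$. Put $\tilde f_{\{i\}}=1$ and $\tilde f_A=\tilde f_{A'}\tilde f_{A''}\tilde Q_A$, where, with $m=m_A$,
\[
\tilde Q_A=\sum_{s=0}^m(-1)^{\binom s2+ms}\prod_{t=s+1}^m\sigma_t(\gamma_{A'}+x_{A'})\prod_{t=m-s+1}^m\sigma_t(\gamma_{A''}+x_{A''})\ \xi_{A'}^s\xi_{A''}^{m-s}.
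\]
Let $\tilde f_{T,\bx}$ be the polynomial attached to $\{1,\dots,n\}$.

After a permutation, all members of $T$ are intervals with $A'$ to the left of $A''$. In that case $\tilde Q_A$ is the limit of $(p)_m(1-q^2)^{-m}Q_{ijk}$, because
\[
\lim_{q\to1}\frac{(1-p^t)(1-q^{2\gamma}p^{t-1})}{1-q^2}=\sigma_t(\gamma).
\]
Proposition \ref{prop basis} therefore passes to the limit. The normalized polynomials $\tilde f_{T,\bx}$ form an orthonormal basis of $\ker X^\dagger_{\{1,\dots,n\}}$, on which $\Gamma_A$, $A\in T$, has eigenvalue $(-1)^{x_A}(x_A+\gamma_A-\frac12)$. These eigenvalues determine the basis vectors up to sign, so the choices at the nodes affect only signs.

The squared norm of $\tilde f_{T,\bx}$ is the product over the nodes of the limits of $(p)_m^2(1-q^2)^{-3m}\nu_m$. Each of these is a positive polynomial in $\gamma_{A'}$ and $\gamma_{A''}$. Finally, the limit of $U^M_{x,y}$ is, up to sign, a Racah coefficient of $\mathfrak{osp}(1\vert2)$, and hence a normalized univariate Bannai--Ito polynomial \cite{GVZ14}.

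\subsection{The classification for $q=1$}
Consider the pairs of coupling schemes
\[
N_1:\ (12)(34),\ (13)(24),\qquad\qquad N_2:\ ((12)3)4,\ ((14)3)2 .
\]
The theorem of Czabarka, Sz\'ekely and Wagner \cite{CSW} states the following, in our terminology. If no restriction of $(T,T')$ is $N_1$ or $N_2$ up to relabelling, then there is an ordering of $\{1,\dots,n\}$ in which all members of $T$ and $T'$ are intervals.

\begin{theorem}\label{th q=1}
For coupling schemes $T,T'$ of the Bannai--Ito algebra $\mathcal{A}_n$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is an ordering of the tensor factors in which all members of $T$ and $T'$ are intervals and $G(T,T')$ is chordal.
\item All connection coefficients of $(T,T')$ are $3$-separable.
\item No restriction of $(T,T')$ equals one of $N_1,N_2,E_1,\dots,E_4$, up to relabelling the factors and exchanging the two schemes.
\end{enumerate}
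When these conditions hold, each nonzero connection coefficient is, up to sign, the limit $q\to1$ of \eqref{product formula}. It is thus a product of $|T\setminus T'|$ normalized univariate Bannai--Ito polynomials.
\end{theorem}
\begin{proof}
If (i) holds, we permute the factors and take the limit in Theorem \ref{th product}. This gives (ii) and the last assertion. If (iii) holds, \cite{CSW} provides a common ordering and Proposition \ref{prop patterns} shows that the graph is chordal, which gives (i).

It remains to show that (ii) fails if (iii) does. The polynomials $\tilde\sC=\langle\tilde f_{T',\by},\tilde f_{T,\bx}\rangle$ lie in $\R[\gamma_1,\dots,\gamma_n]$. This ring is again a unique factorization domain stable under the $\partial_\eta$. We define $V(\sP)$ and the rank as before, and \eqref{divides} holds for degree reasons. Monomials containing $\xi_i$ have zero norm at $\gamma_i=0$, since $\sigma_1(0)=0$. Lemmas \ref{lem separable} and \ref{lem deletion} thus remain valid with the same proofs, the choices at the nodes being taken compatibly with the restriction. So it suffices to find, for each of the six pairs, a nonzero $\tilde\sC$ with an irreducible factor of rank at least four.

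\smallskip\noindent\textbf{The pairs $N_1$ and $N_2$.} A single node of level one gives $\tilde f_{T,\bx}=2(\gamma_{A'}\xi_{A''}-\gamma_{A''}\xi_{A'})$, and $\|\xi_i\|^2=2\gamma_i$. For $N_1$, take the splittings $12|34$ and $13|24$. For $N_2$, take $12|3$ and $14|3$. Direct expansion gives, respectively,
\begin{align*}
\tilde\sC&=8\,(\gamma_1+\gamma_2+\gamma_3+\gamma_4)(\gamma_1\gamma_4-\gamma_2\gamma_3),\\
\tilde\sC&=8\,\gamma_3\big(\gamma_1(\gamma_1+\gamma_2+\gamma_3+\gamma_4)+\gamma_2\gamma_4\big).
\end{align*}
In both cases the last factor is a nondegenerate quadratic form in four variables. It is irreducible and has rank four.

\smallskip\noindent\textbf{The pairs $E_1,\dots,E_4$.} Take the labellings of Proposition \ref{prop exceptional}, and let $N$ be their degree. Then $\tilde\sC$ is a nonzero constant times the limit of $(1-q^2)^{-3N}\sC$. We have $\phi_{ij}/(1-q^2)\to\gamma_{(i,j]}$ and $D/(1-q^2)\to\gamma_{(0,5]}+d$. So $\tilde\sC$ is nonzero and divisible by
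\[
\tilde\Pi=(-1)^dg_1g_3g_5-g_2g_4g_6 .
\]
Here $g_1,\dots,g_5$ are the forms $\gamma_{(i,j]}$ of the chords $e_1,\dots,e_5$. They are linear coordinates on $\R^5$, and
\[
g_6=\gamma_{(0,5]}+d=d\pm g_1\pm\dots\pm g_5 .
\]
As a polynomial in $g_1$, $\tilde\Pi$ has degree one. Its leading coefficient $\pm g_3g_5\pm g_2g_4$ is irreducible and does not divide the constant term, which is a nonzero product of affine forms. Hence $\tilde\Pi$ is irreducible.

Let $\partial_\eta\tilde\Pi=0$, and write $c_k=\partial_\eta g_k$. Setting $g_2=g_4=0$ gives $c_1=c_3=c_5=0$. What remains is $(c_2g_4+c_4g_2)g_6=-c_6g_2g_4$. Since $g_6$ involves $g_1$, this forces $c_2=c_4=0$. So $\eta=0$, and $\tilde\Pi$ has rank five.
\end{proof}

\section{Conclusions and outlook}
\label{sec outlook}
We have determined the pairs of subalgebras $\mathcal{Y}_T$ to which the product formula of \cite{DD} extends, and we have proved that no formula of that kind exists for the others. For $q=1$ the result covers all binary coupling schemes. Two questions are left open.

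First, for a non-chordal pair we have not determined the least $k$ for which all connection coefficients are $k$-separable. Theorem \ref{th classification} gives $k\ge5$, and Theorem \ref{th unbounded} shows that $k=n$ occurs. The separation rule of \cite{YLV} suggests cutting $G(T,T')$ along its common diagonals and separating triangles. We expect that $k+1$ is the number of vertices of the largest piece, but we have no proof.

Second, for $q\neq1$ we have considered only subalgebras generated by Casimir operators of intervals. In the skein-theoretic description of the higher rank Askey--Wilson algebra \cite{CL}, every pants decomposition of the punctured sphere gives an abelian subalgebra. The connection coefficients then involve braiding. Separability cannot detect all the resulting obstructions, since for $n=3$ there are only three parameters, so a classification in that setting needs a finer invariant.

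\end{document}
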